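# A reciprocity law for homogeneous spaces with arbitrary stabilizers over two-dimensional geometric global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be the function field of a curve over $\mathbb C((t))$, or a field such as $\mathbb C((x,y))$. Zhang described the closure of the rational points on homogeneous spaces over $K$ with connected or abelian stabilizers. We describe this closure for every homogeneous space of a connected linear group, with no condition on the stabilizer, and at all divisorial valuations. The only obstruction, both to the existence of rational points and to weak approximation, is a reciprocity law for $R$-equivalence classes at finitely many points of a model. We also show that Zhang's formula is false for general stabilizers, over every such field.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. Throughout, $K$ is one of the following.

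* **(a)** The function field of a smooth projective geometrically connected curve over $k((t))$. We put $A=k[[t]]$, and $\Omega$ is the set of closed points of the curve.
* **(b)** The fraction field of a two-dimensional normal excellent henselian local domain $A$ with residue field $k$. We fix a coefficient field $k\subset A$, and $\Omega$ is the set of height one primes.

Let $Z$ be a homogeneous space of a connected linear $K$-group $G$, with geometric stabilizer $\bar H$. Put $Z(K_\Omega)=\prod_{v\in\Omega}Z(K_v)$.

### Known results

Simply connected groups were studied by Colliot-Thélène, Gille and Parimala [CGP]. Weak approximation for tori and the Hasse principle for torsors were treated by Colliot-Thélène and Harari [CH] and by Izquierdo [Iz]. The best results on homogeneous spaces assume Borovoi's condition:

$(*)$ $G^{\rm ss}$ is simply connected, and $\bar H/\ker(\bar H^\circ\to\bar H^{\rm tor})$ is commutative.

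Under $(*)$, Zhang [Zh, Theorem 1.3] proved that
$$\overline{Z(K)}=Z(K_\Omega)^{{\rm qt},\text{Б}_\omega}:=\bigcap_{f:W\to Z}f\big(W(K_\Omega)^{\text{Б}_\omega}\big).\tag{1.1}$$
Here $f$ runs over torsors under quasi-trivial tori, and $\text{Б}_\omega$ consists of the algebraic Brauer classes that are constant at almost all places.

Also under $(*)$, Izquierdo and Lucchini Arteche [IL] showed that a similar obstruction controls the existence of rational points, given points over some further completions. Gambardella and Linh [GL] recently removed this last proviso, and compared the obstruction with toric and iterated toric descent. To my knowledge, $\overline{Z(K)}$ had not been determined for general stabilizers, even for ${\rm SL}_N/H$ with $H$ a finite noncommutative $K$-group.

### New results

A *model* is a regular integral two-dimensional scheme $\mathcal X$, projective over $A$, with function field $K$, whose reduced closed fibre $X_0$ is a curve. Its prime divisors are the *vertical* ones, contained in $X_0$, and the *horizontal* ones, which form $\Omega$. A valuation is *divisorial* if it comes from a prime divisor on some model. A *boundary* is a strict normal crossings divisor $D\supset X_0$. Its singular points are called *crossings*.

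For a closed point $P$, let $K_P$ be the fraction field of the henselization $\mathcal O^h_{\mathcal X,P}$. If $x,y$ are parameters at $P$ and $v$ is the divisor $y=0$, let $K_{P,v}=k((x))((y))$ be the completion of $\operatorname{Frac}\hat{\mathcal O}_{\mathcal X,P}$ along $v$. It contains $K_P$ and $K_v$.

Recall that $R$-equivalence on $Z(F)$ is generated by identifying $f(0)$ and $f(1)$, for rational maps $f:\mathbb P^1_F\dashrightarrow Z_F$ defined at $0$ and $1$.

**Theorem A.** *Let $Z$ be any homogeneous space of a connected linear $K$-group. There is a finite Galois extension $L/K$ such that the following holds for every model $\mathcal X$ and every boundary $D$ outside which $L$ is unramified.*

1. *Let $P$ be a crossing of components $v,w$ of $D$. The maps from $Z(K_P)$ to $Z(K_{P,v})/R$ and to $Z(K_{P,w})/R$ are surjective and have the same fibres. The resulting common quotient $\mathcal R_P$ is finite. It is a single point if $LK_P/K_P$ is cyclic.*
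2. *Let $S$ be any set of prime divisors of $\mathcal X$ containing the components of $D$. A family $(z_v)\in\prod_{v\in S}Z(K_v)$ lies in the closure of $Z(K)$ if and only if, at each crossing $P$ of components $v,w$ of $D$,*
$$[z_v]=[z_w]\quad\text{in }\mathcal R_P.\tag{1.2}$$

We do not assume $Z(K)\neq\emptyset$. By resolution of singularities, such pairs $(\mathcal X,D)$ exist, and any finite set of divisorial valuations appears on one of them. For $Z={\rm SL}_N/H$ with $H$ finite, one can take for $L$ the splitting field of $H$, and the criterion becomes a finite computation (Remark 3.4).

Let $S_0\subset\Omega$ be the finite set of places where $L/K$ has noncyclic decomposition group.

**Corollary B.**

1. *A point of $Z(K_\Omega)$ lies in $\overline{Z(K)}$ if and only if it can be completed at the finitely many vertical places so that (1.2) holds. The set $\overline{Z(K)}$ is open, and membership in it depends only on the $R$-equivalence classes at $S_0$. If $Z(K)\ne\emptyset$, then $Z(K)$ is dense in $\prod_{v\in\Omega\setminus S_0}Z(K_v)$.*
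2. *$Z(K)\ne\emptyset$ if and only if there are points $z_v\in Z(K_v)$, for $v$ vertical, that satisfy (1.2) at the singular points of $X_0$.*
3. *If the homogeneous space $Z$ is defined over $k$, or over $k((t))$ in case (a), then it satisfies weak approximation for the set of all divisorial valuations.*

Under $(*)$, Corollary B(1) and (1.1) are two different descriptions of the same set. In general (1.1) fails, and neither the full Brauer group nor iterated toric descent repairs it.

**Theorem C.** *For every $K$ of type (a) or (b) there is a finite $K$-group $H\subset{\rm SL}_N$ such that $Z={\rm SL}_N/H$ has the following properties. We have $\operatorname{Br}Z=\operatorname{Br}K$, and every torsor over $Z$ under a $K$-group of multiplicative type comes from $K$. Weak approximation fails at a pair of places of $\Omega$. In particular*
$$\overline{Z(K)}\subsetneq Z(K_\Omega)^{{\rm qt},\text{Б}_\omega}=Z(K_\Omega).$$

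### Method and credit

Sections 2 and 3 solve the approximation problem for finite embedding problems. Sections 4–6 transfer the solution to homogeneous spaces.

Reciprocity laws at the closed points of a model were introduced, for abelian cohomology, in [CPS]. Lemma 3.1 is a form of patching in the sense of Harbater, Hartmann and Krashen [HHK]; see [Ha] for gerbes, [Wa] for the henselian semi-global case, and [C+] for the use of $R$-equivalence in patching. The use of Riemann's existence theorem in approximation problems follows [CG]. $R$-equivalence of torsors under constant finite groups was studied by Gille and by Moret-Bailly [MB]. The reduction to finite stabilizers adapts ideas from [Sp] and [CGR].

We write ${\rm Gal}_F$ for the absolute Galois group of $F$, and we fix a compatible system of roots of unity in $k$. We often use that the $G(F)$-orbits on a homogeneous space are open when $F$ is a complete discretely valued field.

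## 2. Linked solutions of embedding problems

An *embedding problem* consists of a surjection $q:E\to\Gamma$ of finite groups, with kernel $H$, and a $\Gamma$-torsor over some base. For a scheme $V$ over the base, ${\rm Sol}(V)$ is the set of isomorphism classes of lifts of this torsor to an $E$-torsor over $V$. If $V$ is connected and the torsor is given by $\rho:\pi_1(V)\to\Gamma$, then ${\rm Sol}(V)$ is the set of continuous lifts $\pi_1(V)\to E$ of $\rho$, modulo conjugation by $H$.

Put $\Lambda=\hat{\mathbb Z}^2$ and $\mathbb T=\operatorname{Spec}k[x^{\pm1},y^{\pm1}]$. Let $\mathcal O\supset k$ be an excellent henselian regular local ring with residue field $k$ and regular parameters $x,y$. Put
$$\Phi=k((x))((y)),\qquad\Psi=k((y))((x)).$$
Extracting roots of $x$ and $y$ identifies $\Lambda$ with the fundamental groups of $\mathbb T$, $\Phi$, $\Psi$ and $\mathcal O[1/xy]$. The last case is Abhyankar's lemma [SGA1, XIII.5]. So for $\rho:\Lambda\to\Gamma$ we have
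$${\rm Sol}(\mathbb T)={\rm Sol}(\mathcal O[1/xy])={\rm Sol}(\Phi)={\rm Sol}(\Psi)=:{\rm Sol}(\Lambda).\tag{2.1}$$
Base points cause no ambiguity here. Indeed, if $\phi$ lifts $\rho$, then $q^{-1}(\rho(\Lambda))=H\phi(\Lambda)$ with $\phi(\Lambda)$ abelian, so conjugation by this group preserves the class of $\phi$.

We regard $\mathbb Z^2\subset\Lambda$ as dual to the lattice of monomials in $x,y$. An element of $\Lambda$ is *primitive* if it belongs to a basis.

**Definition.** Two elements $\phi,\psi\in{\rm Sol}(\Lambda)$ are *adjacent at* a primitive $u\in\Lambda$ if $\phi(u)$ and $\psi(u)$ are $H$-conjugate. They are *linked*, written $\phi\sim\psi$, if they are joined by a chain of adjacencies.

Only the class of $u$ modulo $e=|E|$ matters. Hence we may take $u=(i,j)$ with $i,j$ coprime positive integers and $j/i$ as large as we like: choose a representative $i>0$, then a representative $j$ prime to $i$, then add multiples of $ei$ to $j$.

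**Lemma 2.1.** *If $\rho(\Lambda)$ is cyclic, there is exactly one linkage class.*

*Proof.* Choose a basis $u,u'$ with $\rho(u)=1$. Sending $u$ to $1$ and $u'$ to any lift of $\rho(u')$ gives a solution. All these solutions are adjacent at $u$. Every solution is adjacent at $u'$ to one of them. ∎

**Lemma 2.2.** *Let $\phi,\psi$ be adjacent at a primitive $u\in\mathbb Z^2$. Let $a,b$ be a basis of the lattice of monomials with $\langle u,a\rangle=1$ and $\langle u,b\rangle=0$. There is $\Theta\in{\rm Sol}(\mathbb T\setminus\{b=1\})$ that agrees with $\phi$ over $k((b))[a^{\pm1}]$ and with $\psi$ over $k((b^{-1}))[a^{\pm1}]$.*

*Proof.* Let $u,u'$ be the basis dual to $a,b$. After conjugation, $\phi(u)=\psi(u)=g$. We have
$$\mathbb T\setminus\{b=1\}=\mathbb G_m\times(\mathbb P^1\setminus\{0,1,\infty\}).$$
Its fundamental group is the product of $\hat{\mathbb Z}\gamma$ with the free profinite group on inertia generators $\gamma_0,\gamma_\infty$ at $b=0,\infty$. The elements $\gamma,\gamma_0,\gamma_\infty$ map to $u,u',-u'$ in $\Lambda$. Define
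$$\Theta(\gamma)=g,\qquad\Theta(\gamma_0)=\phi(u'),\qquad\Theta(\gamma_\infty)=\psi(u')^{-1}.$$
This is a homomorphism because $g$ commutes with the other two elements. It lifts $\rho$ and has the required restrictions. ∎

## 3. Reciprocity for embedding problems

Fix an embedding problem over $K$, given by $q$ and $\rho:{\rm Gal}_K\to\Gamma$. Let $D\subset\mathcal X$ be a boundary outside which $\rho$ is unramified.

**Lemma 3.1 (patching).** *Suppose given $\xi_v\in{\rm Sol}(K_v)$ for each vertical $v$, and $\xi_P\in{\rm Sol}(K_P)$ for each crossing $P$. Suppose they agree over $K_{P,v}$ whenever $P$ lies on $v$. Then some $\xi\in{\rm Sol}(K)$ induces all of them.*

*Proof.* **Step 1: a common splitting field.** Let $P\in X_0$ be a closed point that is not a crossing. It lies on a single component $v$ of $D$. Choose parameters $x,y$ at $P$ with $v$ given by $y=0$. By (2.1), $\xi_v|_{K_{P,v}}$ comes from a solution over $\mathcal O^h_{\mathcal X,P}[1/xy]$. Let $\xi_P$ be its generic fibre. We now have compatible data at all closed points.

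Let $e=|E|$, and let $\pi_v\in K$ be a uniformizer at $v$. The torsor $\xi_v$ is split by $K'(\pi_v^{1/e})$ for some finite unramified extension $K'/K_v$. For almost all $P$ on $v$, the element $\pi_v$ is a local equation of $v$ at $P$, and the residue extension of $K'$ is split at $P$. For such $P$ the field $K'$ embeds in $K_{P,v}$. If $P$ is not a crossing, it follows that $\xi_P$ is split by $K_P(\pi_v^{1/e})$.

Only finitely many $P$ remain. Every finite extension of $K_P$ or of $K_v$ is generated by a finite extension of $K$. Hence one finite Galois extension $L'/K$, with group $\Delta$, splits $\rho$, all the $\xi_v$ and all the $\xi_P$. Replace $E\to\Gamma$ by $E\times_\Gamma\Delta\to\Delta$. This does not change ${\rm Sol}$.

**Step 2: finite sets.** Call a *lift* of a $\Delta$-set an $E$-set on which $H$ acts freely, together with an identification of its quotient by $H$ with the given $\Delta$-set. For a field $F\supset K$, taking underlying sets identifies solutions over $F$ that are split by $L'$ with lifts of the finite set $\operatorname{Spec}(L'\otimes_KF)$. Extension of $F$ corresponds to pullback of lifts.

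Let $\mathcal Y$ be the normalization of $\mathcal X$ in $L'$. Let $Y_0$ be its reduced closed fibre and $\tilde Y_0$ the normalization of $Y_0$. Choose a finite set $\Sigma\subset X_0$ of closed points containing the crossings and the images of the singular points of $Y_0$. Consider
$$\mathsf V=\coprod_v\operatorname{Spec}(L'\otimes K_v),\quad \mathsf P=\coprod_{P}\operatorname{Spec}(L'\otimes K_P),\quad \mathsf B=\coprod_{P\in v}\operatorname{Spec}(L'\otimes K_{P,v}),$$
where $v$ is vertical and $P\in\Sigma$. Then $\mathsf V$ is the set of components of $\tilde Y_0$. The sets $\mathsf P$ and $\mathsf B$ are the sets of points above $\Sigma$ of $Y_0$ and of $\tilde Y_0$ respectively. The maps $\mathsf V\leftarrow\mathsf B\to\mathsf P$ are the evident ones.

Our data give lifts of $\mathsf V$ and $\mathsf P$ whose pullbacks to $\mathsf B$ are isomorphic. Choose an isomorphism.

**Step 3: gluing.** Pull back the lift of $\mathsf V$ along $\tilde Y_0\to\mathsf V$. Identify its fibres over points of $\mathsf B$ with the same image in $\mathsf P$, using the chosen isomorphism. Finite étale covers descend along finite surjections [SGA1, IX.4.7]. So we obtain an $H$-torsor $W_0\to Y_0$, with an action of $E$ that extends that of $H$ and lifts that of $\Delta$.

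The scheme $\mathcal Y$ is proper over the henselian ring $A$. Hence restriction to $Y_0$ is an equivalence on finite étale covers [St, Tag 0A48]. Thus $W_0$ extends, with its $E$-action, to an $H$-torsor $W\to\mathcal Y$. Its generic fibre is a solution $\xi$ over $K$.

Over a henselian local ring, finite étale covers and their morphisms are determined by the closed fibre. Apply this to $\mathcal Y$ over $\mathcal O^h_{\mathcal X,P}$ and over $\hat{\mathcal O}_{\mathcal X,v}$. It shows that $\xi$ induces $\xi_P$ for $P\in\Sigma$ and $\xi_v$ for $v$ vertical. ∎

**Proposition 3.2 (local reciprocity).** *In the situation of (2.1), let $F=\operatorname{Frac}\mathcal O$. The image of*
$${\rm Sol}(F)\to{\rm Sol}(\Psi)\times{\rm Sol}(\Phi)={\rm Sol}(\Lambda)^2$$
*is the set of linked pairs.*

*Proof.* We repeatedly blow up crossings of the total transform of $xy=0$ in $\operatorname{Spec}\mathcal O$. The result is described by primitive vectors
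$$e_0=(1,0),\ e_1,\ \dots,\ e_{s+1}=(0,1)$$
of increasing slope, consecutive ones forming a basis. Any finite set of primitive vectors in the positive quadrant occurs in such a sequence.

The total transform is a chain $C_0,\dots,C_{s+1}$, and the valuation of $C_i$ on monomials is $e_i$. The monomials dual to $e_i,e_{i+1}$ are parameters at $P_i=C_i\cap C_{i+1}$. So (2.1) applies at each $P_i$, with the same $\Lambda$ and $\rho$. Also $F_{P_0,C_0}=\Psi$ and $F_{P_s,C_{s+1}}=\Phi$.

Let $\xi\in{\rm Sol}(F)$. It extends over $\mathcal O[1/xyf]$ for some nonzero $f\in\mathcal O$. Choose the $e_i$ to include the normals to the edges of the Newton polygon of $f\in k[[x,y]]$. Then $f$ is a monomial times a unit at each $P_i$. So $\xi$ defines a solution over $\mathcal O^h_{P_i}[1/xy]$, that is, an element $\phi_i\in{\rm Sol}(\Lambda)$.

For $1\le i\le s$, both $\phi_{i-1}(e_i)$ and $\phi_i(e_i)$ are the image under $\xi$ of the canonical generator of inertia at $C_i$. Hence $\phi_{i-1}$ and $\phi_i$ are adjacent at $e_i$. Therefore $\xi|_\Psi=\phi_0\sim\phi_s=\xi|_\Phi$.

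Conversely, let $\psi_0,\dots,\psi_r$, with $r\geq1$, be a chain in which $\psi_{j-1}$ and $\psi_j$ are adjacent at $u_j$. We may take the $u_j$ in the open positive quadrant, with strictly increasing slopes. Choose the $e_i$ to include them, and put $u_0=e_0$ and $u_{r+1}=e_{s+1}$. Assign to $P_i$ the solution $\psi_j$ when $e_i,e_{i+1}$ lie in the cone spanned by $u_j,u_{j+1}$.

For $1\le i\le s$, the solutions at $P_{i-1}$ and $P_i$ are adjacent at $e_i$, and possibly equal. There is a monomial $b$ orthogonal to $e_i$ such that $b$ is a parameter at $P_{i-1}$ and $b^{-1}$ is a parameter at $P_i$. Lemma 2.2 gives a solution over $k(x,y)$, hence over $F_{C_i}$, compatible with the solutions at both points. By Lemma 3.1 with $A=\mathcal O$, there is $\xi\in{\rm Sol}(F)$ with $\xi|_\Psi=\psi_0$ and $\xi|_\Phi=\psi_r$. ∎

Since $A$ is henselian, a regular horizontal prime divisor $v$ is the spectrum of a henselian discrete valuation ring with residue field $k$. It has a unique closed point $P$, which lies on $X_0$, and ${\rm Gal}_{K_{P,v}}\to{\rm Gal}_{K_v}$ is an isomorphism. Thus
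$${\rm Sol}(K_v)={\rm Sol}(K_{P,v})\qquad(v\text{ regular horizontal}).\tag{3.1}$$

**Theorem 3.3.** *Let $S$ be a finite set of prime divisors of $\mathcal X$ containing the components of $D$. A family $(\xi_v)\in\prod_{v\in S}{\rm Sol}(K_v)$ comes from ${\rm Sol}(K)$ if and only if $\xi_v|_{K_{P,v}}\sim\xi_w|_{K_{P,w}}$ at every crossing $P$ of components $v,w$ of $D$.*

*Proof.* Necessity follows from Proposition 3.2.

For sufficiency, Proposition 3.2 gives at each crossing a solution $\xi_P$ over $K_P$ compatible with $\xi_v$ and $\xi_w$. Lemma 3.1 gives $\xi\in{\rm Sol}(K)$ inducing the $\xi_P$ and the vertical $\xi_v$. By (3.1), it induces $\xi_v$ for every component $v$ of $D$.

Let $S'$ consist of the remaining members of $S$. Blow up closed points until the reduced total transform $D'$ of $D\cup S'$ is a boundary. For a component $v$ of $D'$, put $\xi'_v=\xi_v$ if $v\in S'$, and $\xi'_v=\xi|_{K_v}$ otherwise.

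At a crossing lying on some $v\in S'$, the group $\rho(\Lambda)$ is cyclic, because $\rho$ is unramified at $v$. The linking condition holds there by Lemma 2.1. At the other crossings it holds because $\xi$ is global. Now apply the case already proved to $D'$ and $(\xi'_v)$. ∎

**Remark 3.4.** The vertical data can be reduced to finite data. For $v$ vertical, ${\rm Gal}_{K_v}\cong\hat{\mathbb Z}\gamma_v\times{\rm Gal}_{k(v)}$, where $\gamma_v$ generates inertia. The $H$-conjugacy class of $\xi_v(\gamma_v)$ determines the linkage class of $\xi_v$ at every crossing on $v$. The group ${\rm Gal}_{k(v)}$ is projective. Hence the class of $g\in q^{-1}(\rho(\gamma_v))$ occurs exactly when the image in $\Gamma$ of the centralizer of $g$ contains $\rho({\rm Gal}_{K_v})$. So deciding whether a family of horizontal solutions is global is a finite computation in $E$.

## 4. Reduction to finite stabilizers

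### The acting group

Call a group *standard* if it has the form $U\rtimes(G^{\rm sc}\times Q)$, with $U$ unipotent, $G^{\rm sc}$ semisimple and simply connected, and $Q$ a quasi-trivial torus. By the Levi decomposition, every connected linear group in characteristic $0$ is a quotient of a standard one. Since stabilizers are unrestricted, **we assume from now on that $G$ is standard.**

We use the following known cases of Serre's Conjecture II, together with Hilbert's Theorem 90.

**(S)** *If $F$ is one of $K$, $K_P$, $K_v$, $K_{P,v}$, $k(x,y)$, then $H^1(F,G)=1$ for every standard $F$-group $G$.*

See [CGP, §1] for type (b) and for the complete fields, [IL, §2] for type (a), and [JHS, Theorem 1.5] for $k(x,y)$.

Most cases of the next lemma are in [CGP, §4] and [CH, §10]. We include a proof, in the style of Kneser and Harder, that also covers the vertical places in case (a). For divisorial $v$, the field $K_v$ has the form considered in (1).

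**Lemma 4.1.**

1. *Let $F=\kappa((\pi))$, with $\kappa$ of characteristic $0$ and cohomological dimension at most $1$. Then $G(F)/R=1$ for every standard $F$-group $G$.*
2. *For $G$ standard over $K$ and any finite set $S$ of divisorial valuations, $G(K)$ is dense in $\prod_{v\in S}G(K_v)$.*

*Proof.* The varieties $U$ and $Q$ are open in affine spaces, so we may assume $G=G^{\rm sc}$. Write $RT(F)$ for the $R$-equivalence class of $1$ in a torus $T$.

*Claim. A closed subgroup $C\subset G(F)$ that contains $RT(F)$ for every maximal $F$-torus $T$ equals $G(F)$.*

Let $m$ be the order of the automorphism group of the root system. For $t\in T(F)$, the element $t^m$ is a norm from the splitting field of $T$, so it lies in $RT(F)$. Semisimple elements are dense in $G(F)$. Hence $C$ contains all $m$-th powers.

By Bruhat–Tits theory [BT, §5.2], $G(F)$ is generated by its parahoric subgroups. These have the form $\mathcal G(\kappa[[\pi]])$, where $\mathcal G$ is a smooth affine model of $G$ with connected fibres. Let $g$ lie in such a subgroup, and let $su$ be the Jordan decomposition of its reduction.

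The element $s$ lies in a $\kappa$-torus of $\mathcal G_\kappa$, which lifts to a torus $T_1\subset\mathcal G$ [SGA3, IX.7]. Let $\kappa'/\kappa$ be a finite Galois extension splitting it. The module $\kappa'^\times$ is cohomologically trivial [Se, II.3.1], hence so is $T_1(\kappa')$. Thus $s$ is a norm from $\kappa'$. It therefore lifts to a norm $\tilde s$ from $T_1(\kappa'[[\pi]])$, and $\tilde s\in RT_1(F)\subset C$.

The element $\tilde s^{-1}g$ has unipotent reduction. The $m$-th power map is bijective on unipotent elements and étale at them. By Hensel's lemma, $\tilde s^{-1}g$ is an $m$-th power. So $g\in C$, which proves the claim.

Since $G$ is unirational, the implicit function theorem shows that the $R$-equivalence class of $1$ is an open subgroup of $G(F)$. The claim gives (1).

For the same reason, the closure of $G(K)$ in $\prod_SG(K_v)$ is an open subgroup. Let $C$ be its intersection with one factor $G(K_v)$. Given a maximal $K_v$-torus, approximate a regular element of its Lie algebra by a $K$-rational element of $\operatorname{Lie}G$. This shows that the torus is conjugate, under the open subgroup $C$, to a maximal $K$-torus $T$.

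For a flasque resolution $Q'\to T$ over $K$, the image of $Q'(K_v)$ is $RT(K_v)$ [CS, Théorème 2]. The quasi-trivial torus $Q'$ has weak approximation, so $RT(K_v)\subset C$. The claim gives $C=G(K_v)$, which proves (2). ∎

### A tower of spaces with finite stabilizers

Let $L/K$ be Galois with group $\Gamma$, and let $E\to\Gamma$ be a surjection of finite groups. Suppose $E$ acts freely on $G_L=G\times\operatorname{Spec}L$, commuting with left translations and lifting the action of $\Gamma$ on $\operatorname{Spec}L$. Then $Y=G_L/E$ is a homogeneous space with finite stabilizers. For example, if $H\subset G$ is a finite subgroup split by $L$, then $G/H$ has this form with $E=H(L)\rtimes\Gamma$.

Taking fibres of $G_L\to Y$ gives, for each field $F\supset K$, a map
$${\rm cl}:Y(F)\to{\rm Sol}(F).$$
For a solution $W$, the points of class $W$ are the images of the $F$-points of the $G$-torsor $(G_L\times_LW)/E$. Hence:

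$$\text{The nonempty fibres of cl are the }G(F)\text{-orbits, and cl is onto if }H^1(F,G)=1.\tag{4.1}$$

**Proposition 4.2.** *Let $Z$ be a homogeneous space of $G$. There are a finite Galois extension $L/K$ with group $\Gamma$, an integer $n_0$, and finite groups $E_n\twoheadrightarrow\Gamma$ for $n_0\mid n$, with $E_n\subset E_{nm}$, together with equivariant maps of homogeneous spaces*
$$Z_{nm}\to Z_n=G_L/E_n\to Z'\to Z,$$
*such that the following holds for every field $F\supset K$.*

1. *The fibres of $Z'\to Z$ over $F$-points are smooth $F$-rational varieties.*
2. *Every point of $Z'(F)$ lifts to some $Z_n(F)$.*
3. *Two points of $Z_n(F)$ with the same image in $Z'$ become $R$-equivalent in some $Z_{nm}(F)$.*

The essential point is that $L$ does not depend on $n$. The proof works over any base field containing $k$.

*Proof.* Let $\mathfrak G=G(\bar K)\rtimes{\rm Gal}_K$, with $G(\bar K)$ discrete. Call a subgroup $\mathcal E\subset\mathfrak G$ *admissible* if it surjects onto ${\rm Gal}_K$, contains an open subgroup of $1\rtimes{\rm Gal}_K$, and meets $G(\bar K)$ in a Zariski closed subgroup. By Galois descent, $\mathfrak G/\mathcal E$ is then the set of geometric points of a homogeneous space over $K$. Inclusions of admissible subgroups give equivariant maps.

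Choose $\bar z\in Z(\bar K)$, with stabilizer $\bar H$ in $G_{\bar K}$, and a maximal torus $T\subset\bar H$. Let $\mathcal E'\subset\mathfrak G$ be the stabilizer of the pair $(\bar z,T)$. It is admissible, because the maximal tori of $\bar H$ are conjugate. Let $Z'$ be the corresponding space. Its fibre over $z\in Z(F)$ is the variety of maximal tori of $G_z^\circ$, which is rational [SGA3, XIV.6.1]. This proves (1).

Let $N=N_{\bar H}(T)$. Then $N^\circ=T\times U'$ with $U'$ unipotent, and $\Pi=\mathcal E'/N^\circ(\bar K)$ is profinite. The discrete group $N^\circ(\bar K)/T_{\rm tors}$ has a finite $\mathcal E'$-stable filtration whose quotients are $\mathbb Q$-vector spaces. The continuous $H^2$ of $\Pi$ with such coefficients vanishes. Lifting step by step, we obtain a continuous splitting of $\mathcal E'/T_{\rm tors}\to\Pi$.

Lift this splitting to a continuous map $\sigma:\Pi\to\mathcal E'$. The 2-cocycle of $\sigma$ takes finitely many values in $T_{\rm tors}$, so it has values in some $T[n_0]$. For $n_0\mid n$, the set
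$$\mathcal E_n=T[n]\,\sigma(\Pi)$$
is a compact subgroup surjecting onto ${\rm Gal}_K$. By compactness it meets $G(\bar K)$ in a finite group $H_n$, and it meets the open subgroup $1\rtimes{\rm Gal}_K$ in a subgroup of finite index. So it is admissible, and it defines $Z_n$.

Choose an open normal subgroup of $\mathcal E_{n_0}$ contained in $1\rtimes{\rm Gal}_{K'}$, where $K'/K$ is a finite extension over which $T$ is defined and split. This subgroup has the form $1\rtimes{\rm Gal}_L$ with $L/K$ finite Galois. It centralizes $T_{\rm tors}$, because $K$ contains all roots of unity. So it is normal in every $\mathcal E_n$. With $E_n=\mathcal E_n/{\rm Gal}_L$ we have $Z_n=G_L/E_n$.

We have $H_nN^\circ=N$ and $H_n\cap N^\circ=T[n]$. Let $z'\in Z'(F)$, and write $G_{z'}^\circ=T'\times U''$ with $T'$ a torus and $U''$ unipotent. The fibre of $Z_n$ over $z'$ is a torsor under $(T'/T'[n])\times U''$. Under the identifications $T'/T'[n]\cong T'$, the map to the fibre of $Z_{nm}$ is pushforward along the $m$-th power map of $T'$.

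Take for $m$ the degree of a splitting field of $T'$. It kills both $H^1(F,T')$ and $T'(F)/R$. Both invariants are trivial for $U''$. This proves (2) and (3). ∎

## 5. Linkage is $R$-equivalence

Let $\Phi=k((x))((y))$ be one of the fields $K_{P,v}$. Write ${\rm Sol}_n$ for the solutions of $E_n\to\Gamma$.

**Proposition 5.1.** *The map ${\rm cl}$ induces a bijection $Z_n(\Phi)/R\to{\rm Sol}_n(\Phi)/\!\sim$.*

*Proof.* The map ${\rm cl}$ is onto by (S) and (4.1). So we may assume that $Y=(Z_n)_\Phi$ has a point, and write $Y=G/H$ with $H$ finite. We must show that two points are $R$-equivalent if and only if their classes are linked.

By (4.1), the classes of two points are adjacent at $u$ exactly when the points lie in one $G(\Phi_u)$-orbit, where $\Phi_u$ is the fixed field of $u$. So the assertion depends only on the homogeneous space $Y$ over $\Phi$.

**Step 1: descent to $k(x,y)$.** The map $Y\to(G/U)/H$ is a $U$-torsor over an affine variety, hence trivial. So we may assume that $G$ is reductive.

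Over $\bar\Phi$, the pair $(G,H)$ is isomorphic to a pair $(G_0,H_0)$ defined over $k$. Indeed, reductive groups descend to $k$, and the homomorphisms from a given finite group to $G_0$ form finitely many conjugacy classes. Thus $(G,H)$ is the twist of $(G_0,H_0)$ by a cocycle in $\operatorname{Aut}(G_0,H_0)$. The cocycle has finite image in the component group, so it takes values in a linear algebraic $k$-group.

Every linear algebraic $k$-group has a finite subgroup to which all its torsors over extension fields reduce [CGR, Theorem 1.1]. So we may take the cocycle to be a homomorphism $\Lambda/r\to\operatorname{Aut}(G_0,H_0)(k)$ for some $r$. The same twist defines $G$, $H$ and $Y$ over $k(x,y)$, and $G$ is standard over that field. We now use the embedding problem $E=H_0\rtimes\Lambda/r\to\Lambda/r$ over $\mathbb T$.

**Step 2: linked points are $R$-equivalent.** Every class is represented by a point. By Lemma 4.1(1), points with the same class are $R$-equivalent. So it suffices, given adjacent $\phi,\psi$, to find one rational curve through points of classes $\phi$ and $\psi$.

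Apply Lemma 2.2, choosing between $b$ and $b^{-1}$ so that $k((b))\subset\Phi$. By (S), the generic fibre of $\Theta$ is the class of a point $\eta\in Y(k(a,b))$. Let $m\ge2$ be a multiple of $|E|$, and put $\alpha=a^{1/m}$ and $\beta=b^{1/m}$. Then $\eta$ is a $\Lambda/m$-equivariant rational map $\eta(\alpha,\beta)$ with values in $G_0/H_0$. Hence
$$f(\tau)=\eta(\alpha,\beta\tau)$$
is a rational curve on $Y$ over $k(a,b)$. It is defined at $\tau=1$ and at $\tau=b^{-1}$, because $\alpha$ and $\beta\tau$ remain algebraically independent over $k$ for these values.

The class of $f(1)$ over $\Phi$ is $\phi$. The class of $f(b^{-1})$ is the pullback of $\Theta$ under $a\mapsto a$, $b\mapsto b^{1-m}$. This substitution extends to a map $k((b^{-1}))[a^{\pm1}]\to\Phi$, and it induces the identity on $\Lambda/m$. So the class of $f(b^{-1})$ is $\psi$.

**Step 3: $R$-equivalent points are linked.** For $j\geq0$ let
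$$\mathcal O_j=k[[x,y/x^j]]\subset\Phi,\qquad F_j=\operatorname{Frac}\mathcal O_j,\qquad\Phi'=\bigcup_jF_j.$$
Every nonzero element of $\mathcal O_j$ is a monomial times a unit in some $\mathcal O_{j'}$. So $\bigcup_j\mathcal O_j$ is the ring of the rank two valuation that $\Phi$ induces on $\Phi'$. It is henselian, as a filtered union of henselian local rings along local maps. Hence $\Phi'$ is also henselian for the coarser $y$-adic valuation, and its completion is $\Phi$. By Greenberg's theorem [Gr], $W(\Phi')$ is dense in $W(\Phi)$ for every $\Phi'$-scheme $W$ of finite type.

Let $f$ be a rational curve on the affine variety $Y$ over $\Phi$, defined at $0$ and $1$. Apply Greenberg's theorem to the coefficients of its numerators and common denominator. Since ${\rm cl}$ is locally constant, we may assume that $f$ is defined over some $F_j$, without changing the classes of $f(0)$ and $f(1)$.

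Let $\Psi_j=k((y/x^j))((x))$. Choose $\tau\in F_j$ close to $0$ in $\Phi$ and close to $1$ in $\Psi_j$. Applying Proposition 3.2 for $\mathcal O_j$ twice gives
$${\rm cl}_\Phi f(0)={\rm cl}_\Phi f(\tau)\sim{\rm cl}_{\Psi_j}f(\tau)={\rm cl}_{\Psi_j}f(1)\sim{\rm cl}_\Phi f(1).\qquad∎$$

**Proposition 5.2.** *For arbitrary $Z$, the natural map*
$$\mathcal L:=\varinjlim_n\big({\rm Sol}_n(\Phi)/\!\sim\big)=\varinjlim_nZ_n(\Phi)/R\longrightarrow Z(\Phi)/R$$
*is bijective.*

*Proof.* By Proposition 4.2(2) and (3), lifting points defines a map $\iota:Z'(\Phi)\to\mathcal L$. It is $G(\Phi)$-invariant, hence locally constant.

A rational curve $f$ on $Z'$ lifts generically to some $Z_n$, by Proposition 4.2(2) for $F=\Phi(\tau)$. So $\iota\circ f$ is constant outside a finite set. By local constancy it is constant wherever it is defined. Thus $\iota$ is constant on $R$-equivalence classes.

Each fibre of $Z'\to Z$ over a $\Phi$-point is smooth and rational. So $\iota$ is constant on the $\Phi$-points of a dense Zariski open subset of the fibre. These are dense among all its $\Phi$-points, so $\iota$ is constant on the fibre. Hence $\iota$ descends to a $G(\Phi)$-invariant map on $Z(\Phi)$.

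Rational curves on $Z$ also lift generically to some $Z_n$, by Proposition 4.2(1) and (2). The same argument shows that $\iota$ factors through $Z(\Phi)/R$. The resulting map is the required inverse. ∎

## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Take $L$ from Proposition 4.2.

(1) By (2.1) and Proposition 5.2, both $Z(K_{P,v})/R$ and $Z(K_{P,w})/R$ are identified with
$$\mathcal R_P=\varinjlim_n\big({\rm Sol}_n(\Lambda)/\!\sim\big).$$
A point of $Z(K_P)$ lifts to some $Z_n(K_P)$. By Proposition 3.2, its two images in $\mathcal R_P$ coincide. Every element of ${\rm Sol}_n(\Lambda)$ comes from ${\rm Sol}_n(K_P)$, hence from $Z_n(K_P)$ by (S). This gives surjectivity.

The field $K_{P,v}$ has finitely many extensions of each degree. By the Borel–Serre theorem [Se, III.4.4], $Z(K_{P,v})$ is a finite union of $G(K_{P,v})$-orbits. So $\mathcal R_P$ is finite by Lemma 4.1(1). The last assertion follows from Lemma 2.1.

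(2) The maps $Z(K_v)\to\mathcal R_P$ are constant on $G(K_v)$-orbits, hence locally constant. So (1.2) defines a closed set. It contains $Z(K)$ by (1).

Conversely, let $(z_v)$ satisfy (1.2). We may assume that $S$ is finite. Lift the $z_v$ to points $\tilde z_v\in Z_n(K_v)$ for a common $n$. There are finitely many crossings. After replacing $n$ by a multiple, the solutions ${\rm cl}(\tilde z_v)$ are therefore linked in ${\rm Sol}_n(\Lambda)$ at every crossing.

By Theorem 3.3 these solutions come from ${\rm Sol}_n(K)$. By (S) and (4.1), they come from a point of $Z_n(K)$, and its image $z\in Z(K)$ satisfies $z_v=g_vz$ for some $g_v\in G(K_v)$. By Lemma 4.1(2) we can approximate $(g_v)$ by some $g\in G(K)$. Then $gz$ approximates $(z_v)$. ∎

*Proof of Corollary B.* (1) A family that can be completed lies in $\overline{Z(K)}$ by Theorem A. Conversely, let $(z_v)\in\overline{Z(K)}$. Choose $z\in Z(K)$ in the same orbit as $z_v$ for each horizontal component $v$ of $D$, and use $z$ at the vertical places.

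A horizontal component $v$ of $D$ carries exactly one crossing $P$, and $\mathcal R_P$ is a point unless $v\in S_0$. So the condition depends only on the images of the $z_v$, for $v\in S_0$, under the locally constant maps $Z(K_v)\to\mathcal R_P$. These maps factor through $R$-equivalence. The remaining assertions follow.

(2) Necessity is part of Theorem A. For sufficiency, let $v$ be a horizontal component of $D$. Its crossing $P$ lies on a vertical component. The map $Z(K_v)\to\mathcal R_P$ is onto by (3.1) and (S), so we can choose $z_v$ satisfying (1.2). Now apply Theorem A.

(3) Carry out Proposition 4.2 over the field of definition and extend scalars to $K$. The absolute Galois group of the field of definition is trivial or $\hat{\mathbb Z}$. So $\Gamma$ is cyclic, and the embedding problems have solutions. Hence $Z(K)\ne\emptyset$ by (S), and every $\mathcal R_P$ is a point. Apply Theorem A on a model carrying any given finite set of divisorial valuations. ∎

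## 7. Proof of Theorem C

**The group.** Let $p=11$ and $J={\rm SL}_2(\mathbb F_7)$. The order $336$ of $J$ is prime to $p$, and $H_1(J,\mathbb Z)=H_2(J,\mathbb Z)=0$. Klein's three-dimensional representation of ${\rm PSL}_2(\mathbb F_7)$ has character field $\mathbb Q(\sqrt{-7})$. Since $-7\equiv2^2\pmod{11}$, it gives an absolutely irreducible $\mathbb F_p[J]$-module $V$ that is not self-dual. So the coinvariants $V_J$ and $(V\otimes V)_J$ vanish.

Let $\Gamma=\Lambda/p$, and let $I$ be the augmentation ideal of $\mathbb F_p[\Gamma]$. Put
$$M=I\otimes V,\qquad H=M\rtimes J,\qquad E=M\rtimes(J\times\Gamma)=H\rtimes\Gamma.$$
The orders of $M$ and $J$ are coprime, so the Hochschild–Serre spectral sequence gives
$$H_1(H,\mathbb Z)=M_J=0,\qquad H_2(H,\mathbb Z)=(\textstyle\bigwedge^2M)_J=0.$$

**The space.** Choose a model and a regular closed point $P$ of $X_0$. Choose parameters $\pi,x$ at $P$ with $X_0$ given by $\pi=0$, and put $y=x+\pi$. The prime divisors $v:y=0$ and $w:x=0$ through $P$ are regular and horizontal. Identify $\Gamma$ with the Galois group of $K(x^{1/p},y^{1/p})/K$. Its action makes $H$ a finite $K$-group. Embed $H$ in some ${\rm SL}_N$, and put $Z={\rm SL}_N/H$.

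**The abelian obstructions vanish.** Over $\bar K$, the variety ${\rm SL}_N$ has only constant units, and its Picard and Brauer groups are trivial. The Hochschild–Serre spectral sequence for ${\rm SL}_N\to Z$ gives $\bar K[Z]^\times=\bar K^\times$ and
$$\operatorname{Pic}Z_{\bar K}=H^1(H,\bar K^\times)=0,\qquad\operatorname{Br}Z_{\bar K}=H^2(H,\bar K^\times)=0.$$
Since $Z(K)\neq\emptyset$, it follows that $\operatorname{Br}Z=\operatorname{Br}K$. It also follows that $H^1(Z,T)=H^1(K,T)$ for every $K$-group $T$ of multiplicative type.

Thus every such torsor has a twist $W\to Z$ with a section, and no twist is needed if $T$ is quasi-trivial. Brauer classes on $W$ pull back along the section to constant classes. Hence $Z(K_\Omega)^{{\rm qt},\text{Б}_\omega}=Z(K_\Omega)$. By functoriality along these sections, the Brauer–Manin and iterated toric descent sets of [GL] likewise contain all adelic points.

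**Two unlinked solutions.** Let $\phi:\Lambda\to E$ lift the projection $\lambda\mapsto\bar\lambda\in\Gamma$. Since $p\nmid|J|$, its restriction to $\mathbb Z_p^2$ has values in $M\rtimes\Gamma$. So this restriction is $\lambda\mapsto(c(\lambda),\bar\lambda)$ for a cocycle $c$ with values in $M$.

Let $e_1,e_2$ be the standard basis of $\mathbb Z_p^2$. Put $X=\bar e_1-1$ and $Y=\bar e_2-1$. Since $\phi(e_1)$ and $\phi(e_2)$ commute,
$$Y\,c(e_1)=X\,c(e_2).$$
The elements $X^2,XY,Y^2$ form a basis of $I^2/I^3$. Comparing coefficients shows that $c(e_1)\equiv X\otimes s$ and $c(e_2)\equiv Y\otimes s$ modulo $I^2\otimes V$, for a single vector $s=s(\phi)\in V$. Therefore
$$c(\lambda)\equiv(\bar\lambda-1)\otimes s(\phi)\pmod{I^2\otimes V}\qquad(\lambda\in\mathbb Z_p^2).$$

Let $u\in\Lambda$ be primitive, with $p$-component $u_p\in\hat{\mathbb Z}u$. Then $\bar u_p-1\notin I^2$. So $s(\phi)=0$ if and only if $\phi(u_p)$ lies in the normal subgroup $(I^2\otimes V)\rtimes\Gamma$ of $E$. Hence the condition $s(\phi)=0$ is invariant under adjacency, and so under linkage.

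For each $s\in V$, the formula
$$\phi_s(\lambda)=\big((\bar\lambda-1)\otimes s,\ \bar\lambda\big)$$
defines a solution with $s(\phi_s)=s$. Fix $s\ne0$. Then $\phi_0$ and $\phi_s$ are not linked.

**Conclusion.** By (3.1) and (4.1), the solutions $\phi_0$ and $\phi_s$ define nonempty open orbits in $Z(K_v)$ and $Z(K_w)$ respectively. By Proposition 3.2 at $P$, no point of $Z(K)$ lies in both. So weak approximation fails at $\{v,w\}$. ∎
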